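\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}

\newcommand{\mad}{\mathrm{mad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A Gallai-type theorem for Kempe changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Give each vertex of a connected graph a list with as many colors as its
degree. By a theorem of Borodin and of Erd\H{o}s, Rubin and Taylor, the
graph can be colored from these lists unless it is a Gallai tree.
Cranston and Mahmoud asked for a characterization of the graphs for
which, in addition, any two such colorings are joined by Kempe changes.
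We solve this problem. Apart from Gallai trees, the exceptions have a
single block that is neither a clique nor an odd cycle, and this block
is a ring of cliques and odd cycles, the triangular prism, or one of a
family of subdivisions of $K_4$. As an application, we show that for
each $k\ge 3$, any two $k$-colorings of a graph of maximum average degree
at most $k$, or even slightly more, are joined by polynomially many Kempe
changes, provided that the prism is excluded when $k=3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Recoloring with few colors}

A Kempe change exchanges two colors on a connected component of the
subgraph induced by these two colors. It is the standard way to modify a
coloring when there are too few colors to recolor one vertex at a time.
This paper is about the case where each vertex has only as many colors
as neighbors, which is the setting of Brooks' theorem.

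In this setting the \emph{existence} of a coloring is fully understood:
the only obstructions are the Gallai trees. Whether all colorings can be
\emph{reached} from one another has been settled for several classes of
graphs, but no general answer was available, even as a conjecture. We
give the complete list of obstructions. We then use it to bound the
number of Kempe changes needed in sparse graphs.

\subsection{Definitions}

Graphs are finite and simple, and colorings are proper. Given lists
$(L(v))_{v\in G}$, an \emph{$L$-coloring} gives each vertex a color from
its list. We call $L$ a \emph{degree-assignment} if $|L(v)|=d_G(v)$ for
all $v$. An \emph{$(a,b)$-chain} is a component of the subgraph induced
by the vertices colored $a$ or $b$. The \emph{Kempe change} on this chain
is \emph{valid} if each vertex of the chain has both $a$ and $b$ in its
list. Two $L$-colorings are \emph{equivalent} if a sequence of valid
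changes leads from one to the other.

A graph is \emph{$L$-swappable} if it has an $L$-coloring and all its
$L$-colorings are equivalent. A connected graph is
\emph{degree-swappable} if it is $L$-swappable for every
degree-assignment $L$.

A \emph{Gallai tree} is a connected graph all of whose blocks are cliques
or odd cycles. The \emph{prism} consists of two disjoint triangles and a
perfect matching between them. We write $\mad(G)$ for the largest average
degree of a subgraph of $G$.

\subsection{Previous results}

Las Vergnas and Meyniel~\cite{LM81} proved that all $k$-colorings of a
$(k-1)$-degenerate graph are equivalent. Mohar~\cite{Moh06} conjectured
the same for connected non-complete $k$-regular graphs with $k\ge3$.
Feghali, Johnson and Paulusma~\cite{FJP17} proved this for $k=3$, with the
prism as the only exception. Bonamy, Bousquet, Feghali and
Johnson~\cite{BBFJ19} proved it for $k\ge 4$.

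Cranston and Mahmoud~\cite{CM24} extended these results to lists, and
introduced degree-swappable graphs along the way. They noted that a Gallai
tree plus an edge can fail to be degree-swappable, and reported further
examples for which they had no conjectured description. Their Problem~1
asks to \emph{characterize all degree-swappable graphs}. Chakraborty,
Feghali and Mahmoud~\cite{CFM24} settled the 4-connected case, and the
3-connected case is the subject of a recent preprint of Wang~\cite{Wan26}.

On the quantitative side, Bonamy, Delecroix and
Legrand-Duchesne~\cite{BDL24} showed that $O(n^2)$ changes suffice between
two $k$-colorings of a connected $n$-vertex graph of maximum degree at
most $k$, except for the prism when $k=3$. They also obtained a polynomial
bound when $\mad(G)\le k-\epsilon$, with an exponent that depends on
$\epsilon>0$.

\subsection{Gallai trees and residual lists}

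We use the following results.

\begin{thm}[\cite{Bor77,ERT79}]\label{thm:gallai}
Let $G$ be a connected graph that is not a Gallai tree. Then $G$ has an
$L$-coloring whenever $|L(v)|\ge d_G(v)$ for all $v$. Moreover, $G$ has an
induced subgraph that is an even cycle with at most one chord.
\end{thm}

\begin{lem}[\cite{LM81,CM24}]\label{lem:slack}
If $G$ is connected and $|L(v)|\ge d_G(v)$ for all $v$, with strict
inequality for some $v$, then $G$ is $L$-swappable.
\end{lem}

\begin{lem}[\cite{CM24}]\label{lem:CM}
Let $H$ be a connected induced subgraph of a graph $G$.
\begin{enumerate}
\item If $H$ is degree-swappable and $G$ is connected, then $G$ is
degree-swappable.
\item Assume that $H$ is not a Gallai tree and that $|L(v)|\ge d_G(v)$ for
all $v\in H$. Let $\varphi$ be an $L$-coloring of $G-H$ in which the
change on the $(a,b)$-chain of a vertex $x$ is valid. Then $\varphi$
extends to an $L$-coloring of $G$ in which the change on the $(a,b)$-chain
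of $x$ is valid, and in which each $(a,b)$-chain contains at most one
$(a,b)$-chain of $\varphi$.
\end{enumerate}
\end{lem}

Our starting point is the distributed coloring algorithm of Aboulker,
Bonamy, Bousquet and Esperet~\cite{ABBE18}. They uncolor a connected set
$Y$ of vertices whose lists are at least as large as their degrees, and
remove from each list the colors of the neighbors outside $Y$. These
\emph{residual lists} are at least as large as the degrees in $G[Y]$. So
$Y$ can be recolored, unless it induces a Gallai tree in which no vertex
has \emph{slack}, meaning a residual list larger than its degree in
$G[Y]$. They then show that in a sparse graph, a constant fraction of the
vertices are within distance $O(\log n)$ of a place where this recoloring
succeeds, so that the graph can be peeled in $O(\log n)$ layers.

We apply their first step to two colorings at once. A change that is valid
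for the residual lists is also valid in $G$, so Lemma~\ref{lem:slack}
gives the following.

\begin{obs}\label{obs:slack}
Let $L$ be a degree-assignment. If two $L$-colorings agree outside a
connected set $Y$ and some vertex of $Y$ has slack, then they are
equivalent.
\end{obs}

We will use one special case often (it also appears in~\cite{CM24}). Call
$(z,c)$ a \emph{pivot} if $G-z$ is connected and the color $c\in L(z)$ is
missing from the list of some neighbor of $z$. Then all $L$-colorings in
which $z$ has color $c$ are equivalent.

\subsection{Our results}

A \emph{necklace} is the union of $m\ge 2$ edge-disjoint graphs
$B_1,\ldots,B_m$, called \emph{beads}, each a clique on at least two
vertices or an odd cycle, arranged as follows. There are distinct vertices
$x_1,\ldots,x_m$, called \emph{joints}, such that $x_i$ lies in $B_i$ and
$B_{i+1}$ and in no other bead (indices are modulo $m$). Every other vertex
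lies in a single bead. For instance, every cycle is a necklace whose beads
are edges.

A \emph{crossed square} is obtained from a 4-cycle by joining each of the
two pairs of opposite vertices by a new path of odd length at least~3, the
two paths being disjoint.

A connected graph is \emph{exceptional} if it is a Gallai tree, or if one
of its blocks is a necklace, a crossed square or the prism, and all its
other blocks are cliques or odd cycles.

\begin{thm}[Main result]\label{thm:main}
A connected graph is degree-swappable if and only if it is not
exceptional.
\end{thm}

This solves the problem of Cranston and Mahmoud. The proof does not use
Mohar's conjecture or any of its extensions, and so it gives a new proof
of them.

Theorem~\ref{thm:main} can play the role that Theorem~\ref{thm:gallai}
plays in the peeling argument of~\cite{ABBE18}. This takes the polynomial
bound of~\cite{BDL24} past the threshold $\mad(G)=k$.

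\begin{thm}\label{thm:poly}
For every $k\ge 3$ there are $\epsilon>0$ and $c$ with the following
property. Let $G$ be an $n$-vertex graph with $\mad(G)\le k+\epsilon$ that
contains no $K_{k+1}$, and no induced prism if $k=3$. Then any two
$k$-colorings of $G$ are joined by at most $n^c$ Kempe changes.
\end{thm}

Section~\ref{sec:cons} gives a consequence of Theorem~\ref{thm:main} and
proves its easy direction. Section~\ref{sec:overview} reduces the other
direction to five lemmas, which are proved in Sections~\ref{sec:cycle}
and~\ref{sec:rest}. Theorem~\ref{thm:poly} is proved in
Section~\ref{sec:poly}.

\section{Consequences and tightness}\label{sec:cons}

The known results on regular graphs and on highly connected graphs can be
read off from the list of exceptions.

\begin{cor}\label{cor:reg}
Let $G$ be 3-connected, or connected and regular of degree at least 3. If
$G$ is neither a clique nor the prism, then $G$ is degree-swappable.
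\end{cor}

\begin{proof}
An exceptional graph with a cut-vertex has a leaf block that is a clique
or an odd cycle, so it is neither regular nor 3-connected. Cycles and
crossed squares have vertices of degree 2, and crossed squares are not
regular. A necklace that is not a cycle has a bead with at least three
vertices. The two joints of this bead have larger degree than its other
vertices. Moreover, either these joints form a cut, or the necklace is an
odd cycle with a chord.
\end{proof}

We now check that all the exceptions are needed. The argument for
necklaces extends Example~1 of~\cite{CM24}.

\begin{prop}\label{prop:easy}
No exceptional graph is degree-swappable.
\end{prop}

\begin{proof}
A \emph{palette} for a clique or an odd cycle $B$ is a set of colors whose
size is the degree of $B$. The graph $B$ cannot be colored from its
palette, but $B$ minus any vertex can. For a Gallai tree or a necklace,
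give the blocks or beads disjoint palettes, and let the list of a vertex
be the union of the palettes of the blocks or beads containing it. It is
well known that a Gallai tree then has no coloring.

In a necklace, each bead $B_i$ needs a joint colored outside its palette
$\Pi_i$, and each joint serves only one bead in this way. So either each
$x_i$ has its color in $\Pi_i$, or each $x_i$ has its color in
$\Pi_{i+1}$. Both types of colorings exist. A change from one type to the
other involves only two colors, so it requires $m=2$. Its chain must then
be an edge $x_1x_2$, say of $B_1$, and it moves a color $b\in\Pi_2$ from
$x_2$ to $x_1$. Giving $b$ to both joints would color $B_2$ from $\Pi_2$,
which is impossible.

In a crossed square, give the list $\{1,2,3\}$ to the vertices of the
4-cycle and $\{1,2\}$ to all others. Opposite vertices of the 4-cycle
cannot both be colored 1, or both be colored 2. Hence color 3 appears on
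one of the two opposite pairs, and the other pair is colored $1,2$. Both
choices occur, and no exchange of two colors leads from one to the other.

The 3-colorings of the prism give two different partitions into color
classes. In each of them any two classes induce a connected graph, so
Kempe changes preserve the partition.

Finally, let $B$ be a block with lists $L_0$ as above, and root the block
tree at $B$. Add a new palette for each other block. By induction from the
leaves, in every coloring each vertex sees on its neighbors all the colors
of the palettes of its child blocks. So the restrictions of the colorings
to $B$ are exactly the $L_0$-colorings, and equivalent colorings have
equivalent restrictions.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

Assume that some connected graph is neither exceptional nor
degree-swappable, and let $G$ be such a graph with as few vertices as
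possible. By Lemma~\ref{lem:CM}(1),
\begin{equation}\label{eq:min}
\text{every proper connected induced subgraph of $G$ is exceptional.}
\end{equation}
By Theorem~\ref{thm:gallai}, $G$ has a degree-assignment $L$ with two
inequivalent colorings. Choose them so that the set $W$ of vertices where
they differ is as small as possible.

From now on, a \emph{pair} $(\alpha,\beta)$ consists of two inequivalent
$L$-colorings that agree outside $W$. By minimality they differ at every
vertex of $W$. The vertices not in $W$ are called \emph{outer}, and we
write $\gamma(u)=\alpha(u)=\beta(u)$ for such a vertex $u$.

\begin{lem}\label{lem:rot}
The set $W$ induces a cycle. For every pair, this cycle can be oriented as
$w_0w_1\ldots w_{\ell-1}$ so that $\beta(w_{i+1})=\alpha(w_i)$ for all
$i$, and $\alpha$ uses at least three colors on $W$.
\end{lem}

This orientation is unique, since a pair satisfying the condition in both
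directions would use only two colors on $W$. We give the edge
$e_i=w_iw_{i+1}$ the \emph{color} $a_i=\alpha(w_i)$. This is a proper
edge-coloring of the cycle with at least three colors, and
$\{\alpha(w),\beta(w)\}$ is the set of colors of the two cycle edges
at~$w$.

\begin{lem}\label{lem:2conn}
The graph $G$ is 2-connected.
\end{lem}

The next lemma lets us modify both colorings of a pair at the same time.

\begin{lem}\label{lem:flip}
Let $(\alpha,\beta)$ be a pair, $u$ an outer vertex, $g=\gamma(u)$ and
$h\in L(u)\setminus\{g\}$. Let $P$ be the $(g,h)$-chain of $u$ in $G-W$.
The change on the $(g,h)$-chain of $u$ in $G$ is valid in both $\alpha$
and $\beta$, and outside $W$ it recolors exactly $P$.
\end{lem}

These two changes produce a new pair $(\alpha',\beta')$. We call this
operation the \emph{$(g,h)$-flip at $u$}, or at $P$. A flip either
\emph{preserves} or \emph{reverses} the orientation of $W$.

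\begin{lem}\label{lem:pres}
If all flips of all pairs are preserving, then $G$ is a necklace or the
prism.
\end{lem}

\begin{lem}\label{lem:rev}
If some flip of some pair is reversing, then $G$ is a necklace or a
crossed square.
\end{lem}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
One direction is Proposition~\ref{prop:easy}. For the other,
Lemmas~\ref{lem:pres} and~\ref{lem:rev} show that the smallest
counterexample $G$ is exceptional, a contradiction.\hfill$\Box$

\section{$W$ is a cycle -- Proofs of Lemmas~\ref{lem:rot}
and~\ref{lem:2conn}}\label{sec:cycle}

\noindent\emph{Proof of Lemma~\ref{lem:rot}.}
Let $H=G[W]$, with its residual lists. By the minimality of $W$, two
colorings of $H$ that agree at some vertex are equivalent in $G$. In
particular,
\begin{equation}\label{eq:mix}
\text{no coloring of $H$ agrees with $\alpha$ at one vertex and with
$\beta$ at another.}
\end{equation}

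Draw an arc $u\to v$ when $uv\in E(H)$ and $\alpha(u)=\beta(v)$. If no arc
leaves a set $S$ with $\emptyset\ne S\ne W$, then using $\alpha$ on $S$ and
$\beta$ on $W\setminus S$ contradicts~\eqref{eq:mix}. So this digraph is
strongly connected. In particular $H$ is connected. By
Observation~\ref{obs:slack} its lists form a degree-assignment, and so its
minimum degree is at least 2.

We need two facts about a vertex $z$ such that $H-z$ is connected. First,
$H-z$ is a Gallai tree. Otherwise, by Lemma~\ref{lem:CM}(2), some valid
change takes $z$ from $\alpha(z)$ to $\beta(z)$. The coloring before the
change is equivalent to $\alpha$, and the one after it to $\beta$.

Second, call $z$ \emph{exposed} if $\alpha(z)$ or $\beta(z)$ is missing
from the list of a neighbor $v$; by symmetry, say $\alpha(z)$. Then every
vertex $y\notin\{z,v\}$ such that $H-z-y$ is connected satisfies $z\to y$.
Otherwise we color $z$ with $\alpha(z)$ and $y$ with $\beta(y)$, and
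complete the coloring using the slack at $v$, contrary to~\eqref{eq:mix}.

Assume that $H$ is not a cycle. If $H$ is a clique, it has at least four
vertices, and at most one arc leaves each vertex. So no vertex is exposed.
But then each list contains all $|W|$ colors used by $\alpha$, which is
too many.

Suppose that $H$ is a Gallai tree with a cut-vertex. Let $B$ be a leaf
block with cut-vertex $s$. No vertex of $B-s$ is exposed, as we see by
taking $y$ in another leaf block. If $B$ is a clique, it follows that
$\alpha(B-s)$ and $\beta(B-s)$ both equal the list of each vertex of
$B-s$. If $B$ is an odd cycle, then $B-s$ is a path with an even number of
vertices, all with the same two-element list. In both cases $\alpha$ and
$\beta$ use the same set of colors on the neighbors of $s$ in $B$. So no
arc goes from $B-s$ to $s$, a contradiction.

Thus $H$ is not a Gallai tree, and it contains an induced even cycle with
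at most one chord. This subgraph is all of $H$, since otherwise a vertex
farthest from it would contradict the first fact. So $H$ consists of an
edge $st$ and two more paths between $s$ and $t$, with interiors $P_1$ and
$P_2$. By the first fact, $|P_1|$ and $|P_2|$ are odd. No vertex of $P_1$
is exposed (take $y\in P_2$), and likewise for $P_2$. So all vertices of
$P_i$ have the same list, this list is contained in those of $s$ and $t$,
and the two ends of $P_i$ have the same color in every coloring.

Let $p$ be the color of the ends of $P_1$ in $\alpha$, and $q$ that of the
ends of $P_2$ in $\beta$. By~\eqref{eq:mix} these two partial colorings do
not extend to $s$ and $t$ together. So $s$ and $t$ have the same list
$\{p,q,e\}$. It follows that the ends of both paths have color $p$ in
$\alpha$ and color $q$ in $\beta$, and that both colorings use $e$ on $s$
or $t$. After exchanging the colors of $s$ and $t$ in $\beta$ if needed,
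we contradict~\eqref{eq:mix}.

Hence $H$ is a cycle. If only two colors appear on $H$, then $\alpha$ and
$\beta$ differ by one valid change. This would be the case if the reverse
of every arc were an arc. So some arc has no reverse. It lies on a
directed cycle of length at least 3, which must be $H$. This gives the
orientation, and $\alpha$ and $\beta$ then use the same set of at least
three colors on $W$.\hfill$\Box$

\bigskip

\noindent\emph{Proof of Lemma~\ref{lem:2conn}.}
Assume that $G$ has a cut-vertex. By~\eqref{eq:min} each block is
exceptional. Since $G$ is not, two of its blocks are neither cliques nor
odd cycles. One of them, say $B$, does not contain $W$.
By~\eqref{eq:min} again, $B$ is a leaf block. Let $s$ be its cut-vertex;
all vertices of $B-s$ are outer.

We apply Observation~\ref{obs:slack} to sets consisting of $G-(B-s)$ and a
path of $B$ starting at $s$. This gives three facts.
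\begin{itemize}
\item The neighbors of $s$ in $B$ have distinct colors, which lie in
$L(s)$. Call the set of these colors $\Pi$.
\item If $u\in B$ is adjacent to $s$, then $L(u)$ consists of $\gamma(u)$
and the colors of the neighbors of $u$ other than $s$.
\item If $v\in B-s$ is not adjacent to $s$, then the colors of all its
neighbors lie in $L(v)$. Hence two of these neighbors have the same color,
and they separate $v$ from $s$.
\end{itemize}

We claim that $L(u)\subseteq\Pi$ for each neighbor $u$ of $s$ in $B$. Let
$v_1\ne s$ be a neighbor of $u$, and let $g=\gamma(u)$ and
$h=\gamma(v_1)$. Take a shortest path $v_1\ldots v_ms$ in $B-u$, and set
$v_0=u$. For $1\le i<m$, one of the two equally colored neighbors of $v_i$
is $v_{i+1}$, and the other is $v_{i-1}$ or $u$. It can be $u$ only if
$\gamma(v_i)\ne g$. By induction, the colors of $v_0,\ldots,v_m$ alternate
between $g$ and $h$. Since $u$ and $v_m$ are both adjacent to $s$, we get
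$h=\gamma(v_m)\in\Pi$, as claimed.

By Lemma~\ref{lem:slack}, all $L$-colorings of $B-s$ are equivalent. As
$\alpha(s),\beta(s)\notin\Pi$, the changes involved can be performed in
both $\alpha$ and $\beta$ without affecting $s$. So every $L$-coloring of
$B-s$ occurs in some pair, and therefore uses all of $\Pi$ on the
neighbors of $s$. Thus $B$ has no coloring when $s$ is given the list
$\Pi$, contrary to Theorem~\ref{thm:gallai}.\hfill$\Box$

\section{The rest of the graph -- Proofs of Lemmas~\ref{lem:flip},
\ref{lem:pres} and~\ref{lem:rev}}\label{sec:rest}

\subsection{Flips}

Apply Observation~\ref{obs:slack} to $W$, and to $W$ together with a path
from an outer vertex to $W$. Since $G$ is 2-connected, we obtain the
following for every pair.

\begin{obs}\label{obs:tight}
The outer neighbors of a vertex $w\in W$ have distinct colors, and $L(w)$
consists of these colors and those of the two cycle edges at $w$. The
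colors of the outer neighbors of an outer vertex $u$ lie in $L(u)$, and
any two of these neighbors with the same color separate $u$ from $W$.
\end{obs}

A \emph{$(g,h)$-run} is a maximal path of $W$, with at least one edge, all
of whose edges have color $g$ or $h$. Recall that some edge of $W$ has a
third color. An interior vertex of a run has no outer neighbor colored $g$
or $h$, and an end of a run has at most one.

\medskip

\noindent\emph{Proof of Lemma~\ref{lem:flip}.}
By Observation~\ref{obs:tight}, each vertex of $P$ has $g$ and $h$ in its
list. Let $w_i$ be adjacent to $P$, with $\alpha(w_i)\in\{g,h\}$. Then
$w_i$ is the first vertex of a run $w_i\ldots w_j$. The vertices
$w_i,\ldots,w_{j-1}$ have both colors in their lists, and have no outer
neighbor colored $g$ or $h$ outside $P$. Also, $\alpha(w_{i-1})$ and
$\alpha(w_j)$ are not in $\{g,h\}$. So the chain of $u$ in $\alpha$
consists of $P$ and these segments, and the change is valid. The argument
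for $\beta$ is symmetric, with the runs whose last vertex is adjacent
to~$P$.\hfill$\Box$

\begin{prop}\label{prop:flip}
Consider a $(g,h)$-flip at $P$.
\begin{enumerate}
\item Suppose that it is preserving. Then each vertex of $W$ adjacent to
$P$ either has two neighbors in $P$, or is an end of a run whose other end
is adjacent to $P$. The flip exchanges $g$ and $h$ on these runs, and the
other edges keep their colors.
\item Suppose that it is reversing. Then a third color $r$ appears on
every second edge of $W$, the remaining edges have color $g$ or $h$, and
both of these occur. After the flip, $r$ appears exactly on the remaining
edges.

Let $\sigma(w)$ be the color other than $r$ on a cycle edge at $w$. The
flip changes $\sigma(w)$ if and only if $w$ is adjacent to $P$. An edge of
color $r$ has exactly one end adjacent to $P$ if and only if $\sigma$
differs on its two ends; we call such an edge \emph{mixed}.
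\end{enumerate}
In both cases the number of edges between $P$ and $W$ is even.
\end{prop}

\begin{proof}
(1) The new color of $e_i$ is $\alpha'(w_i)=\beta'(w_{i+1})$. By the proof
of Lemma~\ref{lem:flip}, the first vertex of a run is therefore adjacent
to $P$ if and only if the last one is. Now let $w$ lie on no run and have
a neighbor in $P$, say of color $g$. This neighbor has color $h$ after the
flip, so $h\in L(w)$. Before the flip, $h$ was thus the color of another
outer neighbor of $w$. That neighbor must have been recolored, so it lies
in $P$. The parity statement follows.

(2) Here $\alpha'(w_{i+1})=\beta'(w_i)$ for all $i$. If
$a_i=r\notin\{g,h\}$, then $\beta(w_{i-1})=r$, that is, $a_{i-2}=r$. So
every color outside $\{g,h\}$ that appears on $W$ appears on every second
edge. As at least three colors appear, we get the stated pattern.

In each of $\alpha$ and $\beta$, every second vertex of $W$ has color $r$.
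So the chain of $P$ contains a vertex $w$, in the coloring where $w$ has
color $\sigma(w)$, exactly when $w$ is adjacent to $P$. After the flip,
$\sigma$ must agree on the two ends of each edge that had color $r$. This
gives the statement on mixed edges. The number of mixed edges is even, and
no vertex of $W$ has two neighbors in $P$, which gives the parity.
\end{proof}

\subsection{The components of $G-W$}

A flip can give an outer vertex $u$ any color of its list. So
Observation~\ref{obs:tight} yields $L(u)\subseteq L(v)$ for each neighbor
$v$ of $u$. Hence all vertices of a component $K$ of $G-W$ have the same
list $U$, and the same degree $t=|U|$. If $t=2$, then $K$ is a path. It is
joined to $W$ by two edges, which end at distinct vertices of $W$.

In the rest of this subsection we assume that $t\ge3$.

\begin{prop}\label{prop:near}
Each vertex of $K$ has one or two neighbors in $W$.
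\end{prop}

\begin{proof}
Suppose that $v\in K$ has no neighbor in $W$. By
Observation~\ref{obs:tight}, two of its neighbors $z,z'$ have the same
color and separate it from $W$. Choose $v,z,z'$ so that the component $Y$
of $G-z-z'$ containing $v$ is as small as possible. By 2-connectivity,
there are disjoint paths from $z$ and $z'$ to $W$, and they avoid $Y$.

Each vertex of $Y$ is also separated from $W$ by two of its neighbors, and
these lie in $Y\cup\{z,z'\}$. Unless they are $z$ and $z'$, they cut off a
proper subset of $Y$. So $Y$ is complete to $\{z,z'\}$. As all degrees in
$K$ equal $t$, the set $Y$ is a clique on $t-1\ge2$ vertices, and each of
$z,z'$ has exactly one neighbor outside $Y$.

Let $o$ be this neighbor of $z$. If $o\notin W$, then two neighbors of $z$
separate it from $W$. One of them must be $o$, and the other cannot block
all the routes through $Y$ and $z'$. So $o\in W$, and likewise for $z'$.
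Now take $z$, $z'$, two vertices of $Y$, and a shortest path of $W$ between
the neighbors of $z$ and $z'$. They induce a proper subgraph of $G$
obtained from $K_4$ by subdividing one edge. A necklace with no $K_4$
subgraph is series-parallel, so this subgraph is not exceptional, contrary
to~\eqref{eq:min}.

So each $u\in K$ has $m\ge1$ neighbors in $W$, and its outer neighbors
have distinct colors. Thus $m-1$ colors of $U$ appear neither on $u$ nor
on an outer neighbor of $u$. We call them \emph{free} at $u$. A flip at
$u$ to a free color $h$ has $P=\{u\}$. By Proposition~\ref{prop:flip}, $m$
is then even, and $h$ is the color of a cycle edge at each neighbor of $u$
in $W$. So $m-1\le 2$ and $m\ne3$.
\end{proof}

It follows that each chain $P$ in $K$ is a single vertex or an edge.
Proposition~\ref{prop:flip}(1) now gives the following, along with its
mirror image in the other direction of the cycle.

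\begin{obs}\label{obs:next}
Let $u\in K$ be adjacent to $w_0$, with $a_0\in U$ and $a_1\ne\gamma(u)$.
If the $(\gamma(u),a_0)$-flip at $u$ is preserving, then $u$ is adjacent
to $w_1$.
\end{obs}

\begin{prop}\label{prop:norev}
Every flip at a vertex of $K$ is preserving.
\end{prop}

\begin{proof}
Suppose that a $(g,h)$-flip at $P\subseteq K$ reverses a pair
$\pi=(\alpha,\beta)$ into $\pi'=(\alpha',\beta')$. Let $r$ and $\sigma$ be
as in Proposition~\ref{prop:flip}(2), and let $\sigma'$ be the value of
$\sigma$ in $\pi'$.

Assume first that $U$ contains a color $f\notin\{g,h,r\}$. Since $f$ does
not appear on $W$, all flips involving $f$ are preserving, in both $\pi$
and $\pi'$. Let $x\in W$ be adjacent to $u\in P$. The flip at $u$ to $f$
shows that $x$ has a neighbor $v\in K$ of color $f$. By
Observation~\ref{obs:next}, $v$ is adjacent to the other end of the cycle
edge at $x$ whose color is not $r$. This edge is different in $\pi$ and in
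$\pi'$. So $v$ has three neighbors in $W$, a contradiction.

Hence $U=\{g,h,r\}$. No vertex adjacent to $W$ has color $r$, so $K=P$. By
Proposition~\ref{prop:near}, $K$ is an edge $uu'$, where $u$ has two
neighbors $x,y\in W$ and $u'$ has two neighbors $x',y'\in W$. Say
$\gamma(u)=g$ in $\pi$. Then $\sigma=h$ on $x,y$ and $\sigma=g$ on $x',y'$.
The color $r$ is free at $u$ and $u'$, and the flips to $r$ are preserving
in both pairs.

So $x$ and $y$ are the ends of a $(g,r)$-run $I$ in $\pi$, and of an
$(h,r)$-run $J$ in $\pi'$. These runs leave $x$ by different edges, so
they are the two arcs of $W$ between $x$ and $y$. We have $\sigma=g$ in
the interior of $I$, and $\sigma'=h$ in the interior of $J$. By the
symmetry between $\pi$ and $\pi'$, assume that $x'$ is in the interior of
$J$. The edge of color $g$ at $x'$ in $\pi$ leads to an interior vertex of
$J$ with $\sigma=g$ and $\sigma'=h$, which can only be $y'$. The
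$(h,r)$-run of $\pi$ between $x'$ and $y'$ is then all the rest of $W$. So
$\sigma=h$ outside $\{x',y'\}$, and $I$ is the single edge $xy$.

Removing the edges $xy$ and $x'y'$ from $W$ leaves two paths of positive
even length. Name the vertices so that these paths join $x$ to $x'$ and
$y$ to $y'$, and so that $\alpha(x')=g$. Then $\alpha'(x)=g$ and
$\beta(y')=g$. Consider $G[W\cup K]$ with its residual lists. The interior
vertices of the two paths have the list $\{h,r\}$, so $(x,g)$ and $(y',g)$
are pivots. The vertices $x$ and $y'$ are not adjacent, and deleting both
leaves a connected graph. So some coloring gives color $g$ to both. It is
equivalent to $\alpha'$ and to $\beta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:big}
One of the following holds.
\begin{enumerate}
\item $K$ is a clique on $t-1$ vertices, complete to the two ends of an
edge of $W$. This edge has the color of $U$ that is missing on $K$.
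\item $t=3$, the graph $G[W\cup K]$ is the prism, and all edges of $W$
have their colors in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
For $w\in W$ with a neighbor in $K$, let $Q_w=N(w)\cap K$. Apply
Proposition~\ref{prop:flip}(1) to all flips at vertices of $Q_w$. It shows
that $Q_w$ is a clique, and that each color of $U$ missing on $Q_w$
appears on a cycle edge at $w$. If $|Q_w|=t$, then $w$ is a cut-vertex. So
$|Q_w|$ is $t-1$ or $t-2$.

Suppose that $Q=Q_{w_0}$ has $t-1$ vertices. By symmetry, assume that the
missing color is $a_0$. If $a_1$ does not appear on $Q$, then $Q$ is
complete to $w_1$ by Observation~\ref{obs:next}, and (1) holds.

Otherwise let $v\in Q$ have color $a_1$, and let $u\in Q-v$ have color
$g$. Then $u$ is adjacent to $w_1$. Consider the flip at $P=\{u,v\}$. The
$(g,a_1)$-run starting with $e_1$ ends at a vertex $y$ adjacent to $P$.
Since $y\notin\{w_0,w_1\}$, it is adjacent to $v$. So the last edge of
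this run has color $g$, and hence $a_2=g$. All neighbors of $v$ are now
known, and $a_0$ is free at $v$. The $(a_0,a_1)$-run starting at $w_0$
ends at $w_2$, so $w_2$ is adjacent to $v$. This is impossible, since
$\beta(w_2)=a_1=\gamma(v)$.

We may thus assume that $|Q_w|=t-2$ for each $w$ with a neighbor in $K$.
Both cycle edges at such a vertex then have their colors in $U$.

We claim that if $w_0$ has a neighbor $u\in K$, then $w_1$ also has a
neighbor in $K$. If $a_1\ne\gamma(u)$, this is
Observation~\ref{obs:next}. Otherwise perform the $(a_1,a_{-1})$-flip at
$u$, which leaves the color of $e_0$ unchanged. If $e_1$ keeps its color,
Observation~\ref{obs:next} applies to the new pair. If not, $w_1$ is the
end of a run that was recolored, so it is adjacent to $K$. Hence every
vertex of $W$ has neighbors in $K$.

A vertex $u\in Q_{w_0}$ is not adjacent to both $w_1$ and $w_{-1}$, so
$\gamma(u)\in\{a_1,a_{-2}\}$. Thus $t\le4$. If $t=4$, then in every pair
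any four consecutive edges of $W$ have distinct colors. Let
$u\in Q_{w_0}$ have color $a_{-2}$. It is adjacent to $w_1$, and its two
neighbors in $K$ lie in $Q_{w_0}$ and $Q_{w_1}$, with colors $a_1$ and
$a_{-1}$. So $a_0$ is free at $u$. The flip at $u$ to $a_0$ gives $e_0$
the color of $e_{-2}$ and changes no other edge, a contradiction.

So $t=3$, and each vertex of $W$ has exactly one neighbor in $K$. By
Observation~\ref{obs:next}, $w_i$ and $w_{i+1}$ have the same neighbor in
$K$ if and only if $a_{i-1}=a_{i+1}$. So flips do not affect whether this
equality holds.

Consider a $(g,h)$-flip at $P\subseteq K$. The two edges next to an edge
of the third color are either both recolored or both unchanged. Hence all
$(g,h)$-runs are recolored. Every vertex of $K$ colored $g$ or $h$ is
adjacent to an end of such a run, so it lies in $P$. It follows that $K$
is a clique, and by Proposition~\ref{prop:near} it has two or three
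vertices. If $|K|=3$, then $|W|=3$. If $|K|=2$, then $|W|=4$, two opposite
edges of $W$ have the same color, and so two consecutive vertices of $W$
have the same neighbor in $K$. In both cases we obtain the prism.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pres}}

Let $K$ be a component of $G-W$ with list $U$, and let $w\in W$ have a
neighbor in $K$. As all flips are preserving, each color of $U$ missing on
$N(w)\cap K$ appears on a cycle edge at $w$. There is at least one such
color, since $w$ is not a cut-vertex.

Suppose that $G[W\cup K]$ is the prism, as in
Proposition~\ref{prop:big}(2), and that there is a second component $K'$,
with list $U'$. Let $w\in W$ be adjacent to $K'$, and let $h\in U'$ appear
on a cycle edge at $w$. Then $h\in U$, so a flip in $K$ gives color $h$ to
the neighbor of $w$ in $K$. Now $h$ appears neither on $N(w)\cap K'$ nor
on a cycle edge at $w$, a contradiction. So in this case $G$ is the prism.

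Otherwise each component $K$ has exactly two neighbors in $W$. In each
pair, they are joined by a path $A$ of $W$ whose edge colors lie in $U$,
and which we call the \emph{arc} of $K$. It is the edge of
Proposition~\ref{prop:big}(1) if $t\ge3$, and the run given by the flip at
$K$ if $t=2$. At each of its ends $x$, the arc starts with the edge that
carries the unique color of $U$ missing on $N(x)\cap K$. A flip in $K$
recolors only edges of $A$, and can give any edge of $A$ any other color
of $U$.

If $t\ge3$, then $K$ and $A$ form a clique. If $t=2$, the colors of the
vertices of $K$ followed by those of the edges of $A$ alternate
cyclically. So $|K|+|E(A)|$ is even, and $K$ and $A$ form an odd cycle.

It remains to show that the arcs are pairwise edge-disjoint. Then $G$ is a
necklace, whose beads are these cliques and odd cycles together with the
remaining edges of $W$.

Suppose that the arcs $A,A'$ of $K,K'$ share an edge. By symmetry, we may
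assume that an end edge of $A'$, at its end $x$, lies in $A$. Recolor this
edge by a flip in $K$. The arc of $K'$ must now leave $x$ by the other
edge, so it has become the complement of $A'$ in $W$. At each end of $A'$,
a color has therefore moved from one cycle edge to the other. So both ends
of $A'$ are interior vertices of $A$. In particular $|U|=2$, and the color
$f$ of a neighbor of $x$ in $K'$ is not in $U$.

In one of our two pairs, the arc of $K'$ is the subpath of $A$ between the
ends of $A'$. In that pair, use a flip in $K'$ to give color $f$ to an
edge of this subpath. The edges at the ends of $A$ are unchanged, so the
arc of $K$ is still $A$. But it now has an edge whose color is not in $U$,
a contradiction.\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:rev}}

Let a flip reverse $\pi$ into $\pi'$, and let $r,\sigma,\sigma'$ be as
before. By Proposition~\ref{prop:norev}, the flip recolors a whole
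component $K$, which is a path with list $\{g,h\}$. Let $x,y$ be its
neighbors in $W$. By Proposition~\ref{prop:flip}(2), $\pi$ has exactly two
mixed edges, one at $x$ and the other at $y$. The same holds for $\pi'$.

So $\sigma$ splits $W$ into two intervals, each with an even number of
vertices. If $\sigma(x)=\sigma(y)$, then $x$ and $y$ are the ends of one
interval, and $|K|$ is odd. Otherwise they are at even distance on $W$,
and $|K|$ is even. In both cases $K$ forms an odd cycle with an arc of
$W$. So $G$ is a necklace if $G-W$ has no other component.

Let $K'$ be another component, with list $U'$. Each edge of $W$ has color
$r$ in exactly one of $\pi$ and $\pi'$, while $K'$ has the same colors in
both. This rules out Proposition~\ref{prop:big}(1) for $K'$. The colors
$g,h,r$ already appear at $x$, on the cycle edges and on $K$, which rules
out Proposition~\ref{prop:big}(2). So $K'$ is a path, with two neighbors
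$z,z'$ in $W$.

\smallskip

\emph{Case 1: $U'$ is $\{g,r\}$ or $\{h,r\}$}, say $\{g,r\}$. The ends of
$K'$ have color $g$, so $\sigma=\sigma'=h$ at $z$ and $z'$. The flip at
$K'$ is preserving in both pairs. So $z$ and $z'$ are the ends of a
$(g,r)$-run $I$ in $\pi$ and of a $(g,r)$-run $J$ in $\pi'$. These are the
two arcs between $z$ and $z'$, and they have odd length.

If $J$ has interior vertices, then the first and the last of them have
$\sigma=h$ and $\sigma'=g$, so they are $x$ and $y$. The symmetric
statement holds for $I$. Hence exactly one of the two arcs is a single
edge, and we may assume that $x,z,z',y$ are consecutive on $W$.

Exchanging $\pi$ and $\pi'$ if needed, one coloring of $\pi$ gives $z$ the
color $h$, and the other gives $y$ the color $r$. In $G[W\cup K\cup K']$
with its residual lists, $(z,h)$ and $(y,r)$ are pivots. Give $z$ and $y$
these colors. The remaining vertices form two components, one containing
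$K'$ and the other $K$, and each has slack. So the coloring can be
completed, and the two colorings of $\pi$ are equivalent, a contradiction.

\smallskip

\emph{Case 2: $U'$ is any other list.} No two consecutive edges of $W$
have their colors in $U'$. So if the flip at $K'$ is preserving in one of
the pairs, then $zz'$ is an edge of $W$, and its color in that pair is the
color of $U'$ missing on the neighbor of $z$ in $K'$. This cannot hold in
both pairs.

So the flip at $K'$ is reversing in one pair, and $U'=\{g,h\}$. In that
pair $z$ and $z'$ lie on different edges of color $r$. Hence $zz'$ is not
an edge of color $g$ or $h$ in the other pair, and the flip is reversing
there too. Thus $z$ and $z'$ lie on the two mixed edges of $\pi$, and also
on the two mixed edges of $\pi'$. No vertex of $W$ has two outer neighbors
with colors in $\{g,h\}$, so $z,z'\notin\{x,y\}$. Hence the two neighbors
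of $x$ on $W$ are $z$ and $z'$, and the same holds for $y$.

So $W$ is the 4-cycle $xzyz'$. The function $\sigma$ differs on opposite
vertices, so $|K|$ and $|K'|$ are even. The same argument would attach a
third component to $z$ and $z'$ by vertices with colors in $\{g,h\}$,
which is impossible. Therefore $G$ is a crossed square.\hfill$\Box$

\section{Sparse graphs can be peeled -- Proof of
Theorem~\ref{thm:poly}}\label{sec:poly}

We fix $k\ge 3$. In this section all colorings are $k$-colorings, and
implicit constants depend only on $k$. A \emph{round} exchanges two colors
$a,b$ on any union of $(a,b)$-chains, so it amounts to at most $n$ Kempe
changes. Let $D(G)$ be the largest number of rounds needed between two
colorings of $G$. For $G$ as in the theorem, we will find an induced
subgraph $G'$ on at most $(1-\Omega(1))n$ vertices such that
\begin{equation}\label{eq:rec}
D(G)\le C\cdot D(G')+Cn^C,
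\end{equation}
where $C$ is a constant. Iterating this $O(\log n)$ times proves the
theorem.

\subsection{Three lemmas}

A vertex set is \emph{reducible} if it is a single vertex of degree at
most $k-1$, or if its vertices have degree $k$ and it induces a
degree-swappable graph. Two colorings that agree outside a reducible set
$Y$ are joined by at most $k^{|Y|}$ changes inside $Y$, since $Y$ has at
most that many colorings.

By Theorem~\ref{thm:main}, we obtain a reducible set as follows. Take two
disjoint non-adjacent connected sets of vertices of degree $k$, neither
inducing a Gallai tree. Add a shortest path between them within some
connected set of vertices of degree $k$ containing both. The union has two
blocks that are neither cliques nor odd cycles.

\begin{lem}\label{lem:peel}
If $Y$ is a union of disjoint, pairwise non-adjacent reducible sets of
size at most $p$, then $D(G)\le(k^{p+2}+1)(D(G-Y)+1)$.
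\end{lem}

\begin{proof}
Each round of $G-Y$ is the restriction of a round between two colorings of
$G$. We check this separately for each reducible set. For a
degree-swappable set, use Lemma~\ref{lem:CM}(2). A vertex of degree at
most $k-1$ can take a color other than $a$ and $b$, unless it has at most
one neighbor colored $a$ or $b$, in which case it can join a chain without
merging two of them.

Before, between and after these rounds, we must pass between colorings
that agree outside $Y$. This takes at most $k^p$ changes in each reducible
set. Grouping the changes by their two colors, it takes at most $k^{p+2}$
rounds in all.
\end{proof}

We use the standard ball-carving procedure (see~\cite{LS93}). Given
$\eta>0$, grow a ball until the next sphere has at most $\eta$ times as
many vertices as the ball. Make the ball a \emph{part}, discard the
sphere, and repeat in what remains. The parts are connected and pairwise
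non-adjacent, have radius $O(\eta^{-1}\log n)$, and cover all but at most
$\eta n$ vertices.

The \emph{deficiency} of a graph $H$ of maximum degree at most $k$ is
$\sum_v(k-d_H(v))$. Gallai~\cite{Gal63} proved that a Gallai tree of
maximum degree at most $k$, other than $K_{k+1}$, has average degree at
most $k-1+2/k$. So its deficiency is at least a third of its order.

The next two lemmas are the analogues of the two main steps
of~\cite{ABBE18}.

\begin{lem}\label{lem:find}
Let $H$ be a non-empty $K_{k+1}$-free graph of maximum degree at most $k$
and deficiency at most $|H|/10$. Then $H$ has a connected induced subgraph
on $O(\log|H|)$ vertices that is not a Gallai tree.
\end{lem}

\begin{proof}
Carve $H$ with $\eta=1/(20k)$. The parts have total order at least
$0.9|H|$ and total deficiency at most $0.15|H|$. So some part has a block
$B$ that is neither a clique nor an odd cycle, and $B$ has diameter
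$O(\log|H|)$.

Let $F$ be a largest clique of $B$ if $B$ has a triangle, and a shortest
cycle otherwise. Then $|F|=O(\log|H|)$, and we are done if $F=B$. If not,
grow a breadth-first search forest from $V(F)$. As $B$ is 2-connected, some
edge outside $F$ joins two different trees. This gives a path of length
$O(\log|H|)$ with distinct ends in $F$ and non-empty interior outside $F$.
Together with $F$, it induces a 2-connected graph that is neither a clique
nor a cycle.
\end{proof}

\begin{lem}\label{lem:ext}
Let $K$ be a connected set of vertices of degree $k$, of radius
$O(\log n)$, containing a reducible set $H$ of size $O(\log n)$. Any two
colorings that agree outside $K$ are joined by $n^{O(1)}$ changes inside
$K$.
\end{lem}

\begin{proof}
We give the vertices of $K\setminus H$ their target colors one at a time,
by non-increasing distance from $H$ in $G[K]$. To treat $v$, let $Y$
consist of $H$, $v$, the untreated neighbors of $v$ in $K$, and a shortest
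path in $G[K]$ from each of these neighbors to $H$.

The set $Y$ contains no treated vertex and has size $O(\log n)$. It is
reducible by Lemma~\ref{lem:CM}(1). Moreover, $Y-v$ is connected and is
not a Gallai tree. So by Theorem~\ref{thm:gallai}, $Y$ can be recolored so
that $v$ gets its target color, and this takes at most
$k^{|Y|}=n^{O(1)}$ changes. We finish by recoloring $H$.
\end{proof}

\subsection{Finding the subgraph $G'$}

Set
\[
b=6k,\quad M=2b^2,\quad s=3Mb+2,\quad \tau=s+5+6Mk^{s+5},\quad R=\tau+6 .
\]
Let $\zeta>0$ be sufficiently small in terms of $k$, with $1/\zeta$ an
integer. Set $\epsilon=\zeta^2$ and $p=2k^{R+1}+2/\zeta$. In the counting
estimates below, the implicit constants do not depend on $\zeta$.

Suppose first that at least $\zeta^2n$ vertices lie in reducible sets of
size at most $p$. Take a maximal family of such sets that are disjoint and
pairwise non-adjacent. It covers at least $\zeta^2n/k^{p+1}$ vertices, and
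Lemma~\ref{lem:peel} gives~\eqref{eq:rec}.

We may therefore assume the opposite. In particular, fewer than
$\zeta^2n$ vertices have degree less than $k$. Since
$\mad(G)\le k+\zeta^2$, the vertices of degree other than $k$ have total
degree $O(\zeta^2n)$.

\medskip

\noindent\emph{The set $A$.}
Carve the subgraph induced by the vertices of degree $k$, with
$\eta=\zeta^2$. In total, $O(\zeta^2n)$ edges of $G$ leave the parts. Call
a part $K$ \emph{good} if $|K|\ge1/\zeta$ and at most $\zeta|K|$ edges
leave it. Let $A$ be the union of the good parts.

A part that fails only the size condition is a $k$-regular component of
$G$, so it is reducible by Corollary~\ref{cor:reg}. Hence all but
$O(\zeta n)$ vertices lie in $A$, and at most $\zeta n$ edges leave $A$.

Apply Lemma~\ref{lem:find} to a good part $K$. Delete the subgraph found
and its neighbors, which adds $O(\log|K|)$ to the deficiency, and apply
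the lemma again. This is possible because $\zeta$ is small. Joining the
two subgraphs by a shortest path in $G[K]$ gives a reducible set of size
at most logarithmic in $n$. By Lemma~\ref{lem:ext},
\begin{equation}\label{eq:A}
\text{two colorings that agree outside $A$ are joined by $n^{O(1)}$
changes.}
\end{equation}

We cannot pay this price at every round of a smaller graph. We will pay it
twice, to create slack throughout $A$ that is then kept for good.

Call a vertex \emph{plain} if its ball of radius $R$ in $G$ lies in $A$
and induces a Gallai tree. Only $O(\zeta n)$ vertices have a ball that is
not contained in $A$. Among the other non-plain vertices, take a maximal
set $X$ with pairwise distances at least $2R+2$. The ball of radius
$1/\zeta$ in $G[A]$ around $x\in X$ has at least $1/\zeta$ vertices. If it
meets the corresponding ball of another vertex of $X$, then $x$ lies in a
reducible set of size at most $p$. So $|X|\le\zeta^2n+\zeta n$, and all
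but $O(\zeta n)$ vertices are plain.

\medskip

\noindent\emph{Zones and clusters.}
A plain vertex lies in an induced claw $K_{1,3}$ if it is in no triangle.
Otherwise it lies in the triangle of an induced \emph{net}, that is, a
triangle with a pendant edge at each vertex. Take a maximal set of plain
vertices with pairwise distances greater than $s+4$, and choose one such
claw or net for each of them. We call these subgraphs \emph{zones}, and
write $Z$ for their union.

The zones have pairwise distances greater than $s$, and at most $b$ edges
leave each zone. There are at least $(1-O(\zeta))n/k^{s+5}$ zones.

In $G[A]-Z$, choose a maximal set of \emph{centers} with pairwise
distances greater than $2\tau$. A breadth-first search from the centers
partitions $G[A]-Z$ into connected \emph{clusters} of radius at most
$2\tau$. Each cluster contains the ball of radius $\tau$ in $G[A]-Z$
around its center.

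We claim that if all vertices within distance $\tau$ of a center $y$ in
$G$ are plain, then the cluster of $y$ is adjacent to at least $M$ zones.
Suppose not. Each vertex in the ball of radius $\tau-s-4$ around $y$ in
$G[A]-Z$ is within distance $s+4$ of a zone adjacent to the cluster. So
this ball has fewer than $6Mk^{s+5}$ vertices. By the choice of $\tau$, it
is a whole component $T$ of $G[A]-Z$.

This component is a Gallai tree of deficiency less than $Mb$, so
$|T|<3Mb$. Hence $T$ is adjacent to exactly one zone $Z_0$, and
$T\cup Z_0$ induces a Gallai tree. A vertex farthest from $Z_0$ in this
Gallai tree lies in $T$ and is not a cut-vertex. So its degree in $G$ is
less than $k$, a contradiction. This proves the claim.

Declare a zone \emph{dead} if it is adjacent to a cluster that is adjacent
to fewer than $M$ zones. By the claim, the number $z_0$ of dead zones is
$O(\zeta n)$. Then, as long as some cluster is adjacent to at least one
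but fewer than $b$ live zones, declare these zones dead.

After $j$ such steps there are at most $z_0+bj$ dead zones. Each of the
$j$ clusters used is adjacent to at least $M$ of them, and each zone is
adjacent to at most $b$ clusters. So $Mj\le b(z_0+bj)$, which gives
$bj\le z_0$. In the end at most $2z_0$ zones are dead, and at least
$n/(2k^{s+5})$ are live.

Let $S\subseteq A$ be the union of the live zones and of the clusters
adjacent to them, and let $G'=G-S$. Each cluster in $S$ is adjacent to at
least $b$ live zones. So by Hall's theorem we can assign distinct live
zones to these clusters, each adjacent to its cluster.

\medskip

\noindent\emph{Creating slack.}
In each assigned zone we choose a vertex $v$ and two non-adjacent
neighbors $x,y$ of $v$, such that $v$ can be reached from the cluster
through the zone while avoiding $x$ and $y$.
\begin{itemize}
\item In a claw, $v$ is the center, and $x,y$ are two leaves other than a
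chosen vertex adjacent to the cluster.
\item In a net with triangle $c_1c_2c_3$ and pendant edges $c_iu_i$, assume
that the cluster is adjacent to $c_1$ or $u_1$. Take $v=c_2$, $x=u_2$ and
$y=c_3$.
\end{itemize}
Let $G^*$ be obtained from $G$ by identifying $x$ and $y$ in every
assigned zone. This is the identification used in~\cite{FJP17,BBFJ19},
performed at many places at once. Colorings and rounds of $G^*$ are
colorings and rounds of $G$.

Each chosen vertex $v$ has degree $k-1$ in $G^*$. Delete these vertices,
then the paths leading to the clusters, and then the clusters, in
breadth-first order. Each vertex has degree at most $k-1$ when it is
deleted. What remains of the live zones is now a union of 2-degenerate
components of bounded size, which we delete as well.

The clusters have bounded radius, and all their vertices have degree $k$.
So the whole deletion can be done in $O(1)$ steps, each removing an
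independent set of vertices of degree at most $k-1$. It leaves $G'$. By
Lemma~\ref{lem:peel}, $D(G^*)=O(D(G')+1)$. Moreover, every coloring of
$G'$ extends greedily to $G^*$.

Thus every coloring of $G$ agrees outside $A$ with a coloring of $G^*$.
Applying~\eqref{eq:A} at both ends, we obtain~\eqref{eq:rec}. This
concludes the proof of Theorem~\ref{thm:poly}.\hfill$\Box$

\section{Conclusion}

Theorem~\ref{thm:main} says which graphs are degree-swappable, but its
proof says nothing about the number of changes. In
Section~\ref{sec:poly} we avoided this issue by using it only on sets of
logarithmic size.

\begin{qn}
If $G$ is degree-swappable and $L$ is a degree-assignment, are any two
$L$-colorings joined by $O(n^2)$ valid changes?
\end{qn}

The exponent that we obtain in Theorem~\ref{thm:poly} is large, and we do
not improve the quadratic bound of~\cite{BDL24} in the special case of
maximum degree at most $k$. Our value of $\epsilon$ is also very small.

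\begin{qn}
What is the supremum of the values of $\epsilon$ for which
Theorem~\ref{thm:poly} holds, as a function of $k$?
\end{qn}

\end{document}
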